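\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kf}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}
\newenvironment{rmk}{\begin{rem} \em}{\end{rem}}

\begin{document}

\title[Shrinking Ricci Solitons of Cohomogeneity One]{Curvature and Compactness of Shrinking Ricci Solitons of Cohomogeneity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori estimates for shrinking Ricci solitons of cohomogeneity one in all dimensions. On a fixed simply connected cohomogeneity one manifold the invariant solitons, and in particular the invariant Einstein metrics, cannot collapse: their entropy is bounded below, and every sequence subconverges smoothly away from the singular orbits. Here an algebraic condition is imposed at singular orbits of codimension two. Without this condition, we show that a noncompact soliton of dimension $n+1$ obeys the sharp bound $R\le n/2$, that its Ricci curvature is bounded in terms of $n$ alone, and that its full curvature tensor is bounded.
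\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{\bf Introduction}

A {\em shrinking gradient Ricci soliton} consists of a complete connected Riemannian manifold $(M^{n+1},g)$ and a function $u$ with
\begin{equation}\label{RS}
\ric+\Hess u=\tfrac12\, g .
\end{equation}
If $\psi_\tau$ integrates the vector field $(1-\tau)^{-1}\nabla u$, then $(1-\tau)\psi_\tau^*g$ is a Ricci flow on $(-\infty,1)$, and such flows serve as models for finite time singularities. We fix the additive constant in $u$ by requiring $R+|\nabla u|^2=u$, where $R$ is the scalar curvature. The {\em entropy} of the soliton is then
\[
\mu=\log\int_M(4\pi)^{-\frac{n+1}{2}}e^{-u}\,dV .
\]
An Einstein metric with Einstein constant $\frac12$ is a soliton with constant $u$, and its entropy is the logarithm of its volume, up to a dimensional constant.

Two kinds of a priori bound are usually assumed when one studies these spaces. The first is a bound on curvature. For instance, in dimension four the curvature tensor is bounded once the scalar curvature is \cite{MW1}, but it is not known whether the scalar curvature of a noncompact soliton is always bounded. The second is a lower bound on entropy, which is the hypothesis of the compactness theorems in \cite{HM} and \cite{LLW}. In the K\"ahler case, bounds for the entropy and for the scalar curvature depending only on the dimension have recently been obtained in \cite{Zh} and \cite{LZ}.

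Symmetry is the other main source of examples. A compact homogeneous soliton is Einstein, and here B\"ohm, Wang and Ziller \cite{BWZ} proved that the invariant Einstein metrics of unit volume on a given compact homogeneous space with finite fundamental group form a compact set. The group action has to be fixed, since a single manifold can carry homogeneous Einstein metrics whose entropies tend to $-\infty$ \cite{WZ}.

In cohomogeneity one the soliton equation was formulated by Dancer and Wang \cite{DW}, who found many compact and noncompact K\"ahler solutions. It was investigated further in \cite{DHW}, and a compact non-K\"ahler solution has now been constructed in \cite{BW}. In this setting compactness fails. B\"ohm's Einstein metrics on low-dimensional spheres \cite{Bo} form infinite sequences with singular limits, and a related phenomenon for noncompact solitons appears in \cite{AK}. Buttsworth has obtained blow-up rates for singular solutions under assumptions on the isotropy representation \cite{Bu1}, and a compactness theorem for one action on $S^4$ \cite{Bu2}. For the classification problem in dimension four see \cite{Four}.

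In this paper we establish both kinds of bound for solitons of cohomogeneity one. Our main result (cf Thm \ref{compact}) is the analogue of the theorem of B\"ohm, Wang and Ziller. On a fixed simply connected cohomogeneity one manifold, compact or not, {\em the entropy of all invariant solitons is bounded below, and every sequence of them subconverges smoothly on the principal orbits.} Thus a sequence can degenerate only by concentrating curvature at a singular orbit, as B\"ohm's metrics do, or by pushing a singular orbit to infinity. The isotropy representation may have arbitrary multiplicities. At a singular orbit of codimension two we need condition (\ref{star}) below, which holds for the generic circle bundles over flag manifolds used in \S4 of \cite{DW}.

For noncompact solitons we prove, for every cohomogeneity one action, that
\[
R\le \frac n2,\qquad |\ric|\le C(n),\qquad |\Rm|\le C(n)\,(1+d^{-2}),
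\]
where $d$ is the distance to the special orbit (cf Thms \ref{scalar} and \ref{curv}). Equality in the first estimate characterises cylinders. It follows that the curvature is bounded, and that the soliton is asymptotic either to a cone or to cylinders over homogeneous Einstein manifolds (cf Thm \ref{ends}). This settles the bounded curvature problem only in cohomogeneity one. We do not solve it without symmetry, and we do not know whether (\ref{star}) can be dropped from Theorem \ref{compact}.

The paper is arranged as follows. In \S1 we study the linear equation satisfied by the derivative of the potential and deduce the scalar curvature bound. \S2 contains the curvature estimates, which combine a blow-up argument with the gap theorem of B\"ohm, Lafuente and Simon \cite{BLS}. In \S3 we prove three algebraic inequalities for the Ricci tensor of a compact homogeneous space. These are used in \S4 to rule out collapse. The smallest eigenvalue of a collapsing family of orbit metrics is logarithmically superharmonic, so it must receive a definite flux from a singular orbit, and we show that no singular orbit can supply this flux.

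\section{\bf The Soliton Potential}

We shall use the following general facts. The scalar curvature is nonnegative \cite{Ch}, so that $R\le u$ and $|\nabla\sqrt u|\le\frac12$. The function $u$ is proper, and (cf \cite{CZ}, \cite{HM})
\begin{equation}\label{basic}
\min u\le\frac{n+1}2,\qquad \int_M e^{-u}\,dV\le C(n).
\end{equation}
The fundamental group is finite \cite{Wy}, and the soliton is real analytic (cf \S2 of \cite{DW}).

Let a compact connected Lie group $G$ act isometrically on $M$ with cohomogeneity one. After averaging, $u$ is invariant. The orbit space $I$ is a compact interval, a half-line or $\R$, and over its interior we have $g=dt^2+g_t$, where $g_t$ is an invariant metric on the principal orbit $P=G/K$. We write $P_t=(P,g_t)$ and $N=\partial/\partial t$. Let $L$ be the shape operator of $P_t$, let $r$ be its Ricci endomorphism, and put
\[
S=\tr r,\qquad \theta=\tr L,\qquad \xi=\dot u-\theta,\qquad w=e^{-u}\vol(P_t).
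\]
Then $\dot w=-\xi w$. The quantity $-\xi$ is the weighted mean curvature used in \cite{DHW}. By \S1 of \cite{DW}, the normal and tangential components of (\ref{RS}) are
\begin{eqnarray}
\dot\xi&=&\tfrac12+|L|^2,\label{NN}\\
(wL)^{\cdot}&=&w\,(r-\tfrac12).\label{XY}
\end{eqnarray}
The trace of (\ref{RS}) gives $\ddot u-\xi\dot u=\frac{n+1}2-u$. Hence $y=\dot u$ solves
\begin{equation}\label{lin}
\ddot y-\xi\dot y+(1-\dot\xi)\,y=0 .
\end{equation}
For any solution $y$ of (\ref{lin}) let $J=y-2\xi\dot y$. Using (\ref{NN}) we find
\begin{equation}\label{J}
(wJ)^{\cdot}=-2w|L|^2(\dot y+\xi y),\qquad
\Big(\frac y\xi\Big)^{\cdot}=-\frac{J+2|L|^2y}{2\xi^2},
\end{equation}
the second formula holding where $\xi\ne0$.

\begin{lemma}\label{sturm}
Let $y$ solve $(\ref{lin})$ on $[a,b)\subset{\rm int}(I)$, and suppose that $\xi\ge0$, $y\ge0$, $\dot y>0$ and $J\le0$ at $a$. Then $\dot y>0$ on $[a,b)$. If moreover $b=\infty$ and $y$ grows at most linearly, then $J$ and $L$ vanish on $[a,\infty)$.
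\end{lemma}

\noindent{\bf Proof.} By (\ref{NN}), $\xi>0$ for $t>a$. As long as $\dot y>0$ we have $y>0$, so $wJ$ is nonincreasing and $\dot y\ge y/(2\xi)$. Hence $\dot y$ cannot reach zero.

Suppose that $b=\infty$ and that $J<0$ somewhere. Then $\dot y\ge c/(\xi w)$ for large $t$, with $c>0$. Since $\int_T^{T+1}\xi w\le w(T)$, the Cauchy-Schwarz inequality gives $y(T+1)-y(T)\ge c/w(T)$. But $w$ has Gaussian decay by (\ref{NN}), which contradicts the growth assumption. So $J=0$, and then $L=0$ by (\ref{J}). \qed

\medskip
The lemma may also be applied in the direction of decreasing $t$, since reversing $t$ changes the sign of $\xi$ and preserves (\ref{lin}) and $J$.

Now let $M$ be noncompact, so that $I$ is $[0,\infty)$ or $\R$. The function $\dot u$ is not identically zero and grows at most linearly. Suppose that it vanishes at an interior point $a$. Then $\ddot u(a)\ne0$. If $\xi(a)\ge0$, Lemma \ref{sturm} applies to one of $\pm\dot u$ and gives $J(a)=0$, that is, $\xi(a)=0$. So in any case $\xi(a)\le0$, and the lemma applies to the left of $a$. Thus $|\dot u|$ increases strictly as $t$ decreases from $a$.

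If $I=[0,\infty)$ this is impossible, because $\dot u(0)=0$. Hence $\dot u>0$ for $t>0$. If $I=\R$, such a point $a$ exists because $u$ is proper. The lemma now gives $\xi(a)=0$ and $L=0$ on both sides of $a$.

Assume then that $I=[0,\infty)$. We claim that $\theta\ge0$. If $\theta(a)<0$, then $\xi(a)>\dot u(a)>0$. With $y=\dot u$ we have $J\ge0$ on $[a,\infty)$, for at a point where $J<0$ we would have $\dot y>0$, in contradiction to Lemma \ref{sturm}. By (\ref{J}), the function $\theta/\xi=y/\xi-1$ is nonincreasing, so $\theta\le-c\,\xi$ on $[a,\infty)$ for some $c>0$. Now (\ref{NN}) gives $\dot\xi\ge c^2\xi^2/n$, and $\xi$ becomes infinite at a finite value of $t$. This contradicts completeness and proves the claim.

Finally let $\delta=\frac n2-R=\ddot u+\theta\dot u-\frac12$. Differentiating $R=u-\dot u^2$ we obtain $\dot\delta=2\dot u(\delta-\theta\dot u)$. As $0\le R\le u$, the function $e^{-2u}\delta$ tends to zero at infinity. Therefore
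\[
\frac n2-R(t)=2e^{2u(t)}\int_t^\infty e^{-2u}\,\theta\,\dot u^2\ \ge\ 0 .
\]
If equality holds at some $t$, then $R=\frac n2$ on $[t,\infty)$, and hence everywhere by analyticity. Then $\theta=0$ and $\ddot u=\frac12$, so $L=0$ by (\ref{NN}). Whenever $L=0$, equation (\ref{XY}) says that $P$ is Einstein. We have thus proved

\begin{thm}\label{scalar}
Let $M^{n+1}$ be a noncompact shrinking soliton of cohomogeneity one. Then either $M$ is a cylinder $\R\times P$ over an Einstein manifold, or a $\Z_2$ quotient of one, and $R=\frac n2$; or else $I=[0,\infty)$ and
\[
R<\frac n2,\qquad \tr L\ge0,\qquad 0<\dot u\le\frac{n+1}2\,t\quad (t>0). \qed
\]
\end{thm}

The last inequality follows from $\ddot u=\frac{n+1}2-R-\theta\dot u\le\frac{n+1}2$.

\section{\bf Curvature Estimates}

We shall need the gap theorem of \cite{BLS}: {\em every homogeneous Riemannian $n$-manifold satisfies $|\Rm|\le C(n)|\ric|$.} Let $d(t)$ be the distance from $t$ to the boundary of $I$, with $d=\infty$ if $I=\R$.

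\begin{thm}\label{curv}
There is a constant $C$, depending only on $n$, such that every shrinking soliton $M^{n+1}$ of cohomogeneity one satisfies
\begin{equation}\label{general}
|\Rm|+|L|^2\le C\,(1+u+d^{-2}).
\end{equation}
If $M$ is noncompact, then
\[
|\Rm|+|L|^2\le C\,(1+d^{-2}),\qquad |\ric|\le C .
\]
\end{thm}

\noindent{\bf Proof.} For the cylinders of Theorem \ref{scalar} this is the gap theorem, so we exclude them. Put $\sigma=1+u+d^{-2}$ if $M$ is compact, and $\sigma=1+t^{-2}$ if $I=[0,\infty)$. Let $\kappa(t)$ be the value of $|\Rm|$ on the orbit $t$. We first bound $F=\kappa/\sigma$, which is continuous and vanishes on the boundary of $I$. If there is no bound, then for each $j$ there is a soliton with $\sup F>64j^2$.

We claim that for large $j$ there is an orbit $t_*$, with $A:=\kappa(t_*)$, such that the associated Ricci flow satisfies
\begin{equation}\label{slab}
|\Rm|\le16A,\qquad 0\le R\le C(n)\,j^{-2}A
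\end{equation}
for $|t-t_*|\le jA^{-1/2}$ and $-1/A\le\tau\le0$. The selection is of the kind used in \cite{Pe}. In both cases we shall have $A\ge64j^2\sigma_*$, where $\sigma_*=\sigma(t_*)$.

If $M$ is compact, let $t_*$ maximise $F$. For $|t-t_*|\le\frac14\sigma_*^{-1/2}$ we have $\sigma\le2\sigma_*$, so that $\kappa\le2A$ and $R,\ \dot u^2\le2\sigma_*$. Both $jA^{-1/2}$ and the distance through which $\psi_\tau$ moves a point of the slab are at most $\frac18\sigma_*^{-1/2}$. This gives (\ref{slab}).

If $M$ is noncompact, let $s_i$ be the first point at which $F=4^i\cdot64j^2$. We cannot have $s_{i+1}\le s_i+j\kappa(s_i)^{-1/2}$ for every $i\ge0$, since these steps are summable and $F$ is locally bounded. So for some $t_*=s_i$ we have $F\le4F(t_*)$ on $[0,t_*+jA^{-1/2}]$. Hence $\kappa\le16A$ on $[\frac12t_*,\,t_*+jA^{-1/2}]$. Note that $jA^{-1/2}\le\frac18t_*$. By Theorem \ref{scalar}, for $\tau\le0$ the map $\psi_\tau$ decreases $t$, and does so by a factor of at most $(1-\tau)^{(n+1)/2}$. As $R\le\frac n2$, we again obtain (\ref{slab}).

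Now rescale the flow by $A$, and let $s=A^{1/2}(t-t_*)$. By Shi's local estimates \cite{Sh}, all derivatives of the curvature are uniformly bounded for $|s|\le j-1$ and $-\frac12\le\tau\le0$. Since $R\to0$, interpolation shows that $\Delta R$ and $\partial_\tau R$ tend to zero at $\tau=0$ for bounded $s$. From $\partial_\tau R=\Delta R+2|\ric|^2$ we conclude that $\ric\to0$ there.

Consider the Riccati equation
\begin{equation}\label{riccati}
\dot L+L^2+\Rm(\,\cdot\,,N)N=0
\end{equation}
along a normal geodesic. An eigenvalue of $L$ of large modulus would blow up within unit distance in one of the two directions. So $L$ is bounded for bounded $s$, and hence so are $\dot L$ and $\ddot L$. In a parallel frame a subsequence of the $L$ converges in $C^1_{\rm loc}(\R)$, and the limit satisfies $\dot\theta=-|L|^2\le-\theta^2/n$ on all of $\R$. It must therefore vanish. Thus $L\to0$ and $\dot L\to0$.

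The tangential part of the Ricci tensor of $M$ is $r-\theta L-\dot L$, so $r\to0$ at $s=0$. By the gap theorem the curvature of this orbit tends to zero. By the Gauss equation, so do the tangential components of $\Rm$. To treat the remaining components, parallel transport $N$ around the exponential image of a square of side $\rho$ spanned by orthonormal vectors $X,Y$. Since $\nabla N=L$ and $\nabla\Rm$ is bounded, we get
\[
|\Rm(X,Y)N|\le C\big(\rho^{-1}\sup|L|+\rho\big),
\]
the supremum being taken over $|s|\le1$. So $\Rm\to0$ at $s=0$. This is absurd, as $|\Rm|=1$ there.

We have shown that $|\Rm|\le C\sigma$. Applying (\ref{riccati}) on an interval of radius $\frac14\sigma^{-1/2}$ gives $|L|^2\le C\sigma$. It remains to bound $\ric$ for $t\le1$ in the noncompact case. There $|\dot uL|\le C$ by Theorem \ref{scalar}, and $\ddot u=\frac{n+1}2-R-\dot u\theta$ is bounded as well. These are the components of $\Hess u$. \qed

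\medskip
In particular, each noncompact soliton has bounded curvature, and we can describe its geometry at infinity.

\begin{thm}\label{ends}
Let $M^{n+1}$ be a noncompact shrinking soliton of cohomogeneity one. Then there is an integer $m\ge1$ such that every divergent sequence $p_j\in M$ has a subsequence along which $(M,g,p_j)$ converges smoothly to $E\times\R^m$, where $E$ is a point or a compact homogeneous Einstein manifold with Einstein constant $\frac12$. We have
\[
R\to\frac{n+1-m}2,\qquad t\,\tr L\to m-1\qquad(t\to\infty).
\]
If $m=n+1$, then $M$ is asymptotically conical.
\end{thm}

\noindent{\bf Proof.} We may assume that we are in the second case of Theorem \ref{scalar}, and that the $p_j$ lie on one normal geodesic, which is an integral curve of $\nabla u$. The associated Ricci flow is complete and of Type I. By \cite{Na} and \cite{EMT}, its rescalings about a fixed point of this geodesic subconverge to a shrinking soliton. Among these rescalings are the $(M,g,p_j)$.

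Now $\dot u^2=u-R\to\infty$ and $\dot uL$ is bounded, so $L\to0$. The limit therefore splits off a line, and the limit of the $G$-actions is transitive on the other factor. So the limit is homogeneous.

We finish as in \cite{PW}. Write the limit as $E\times\R^m$ with $m$ maximal, and let $v$ be the potential of $E$. For any isometry $\phi$ of $E$, the function $v\circ\phi-v$ has zero Hessian and so is constant. The constant is zero since $\int e^{-v}$ is finite. As $E$ is homogeneous, $v$ is constant and $E$ is Einstein.

The limit values of $R$ form an interval contained in $\frac12\Z$, so $m$ is independent of the sequence. Since $\ric(N,N)\to0$, we have $\ddot u\to\frac12$, and then $\theta\dot u=\frac{n+1}2-R-\ddot u\to\frac{m-1}2$. If $m=n+1$, then $\ric\to0$ at infinity, and a soliton with this property is asymptotically conical by \cite{MW2}. \qed

\section{\bf Some Inequalities for Homogeneous Metrics}

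Fix a bi-invariant metric $Q$ on $G$ and the $Q$-orthogonal decomposition $\g=\kf\oplus\p$. In this section $g$ denotes an invariant metric on $G/K$, with Ricci endomorphism $r$ and scalar curvature $S$.

Let $\mathcal C=-\sum_a{\rm ad}(Z_a)^2$ be the Casimir operator of $\kf$ on $\p$, where the $Z_a$ form a $Q$-orthonormal basis of $\kf$. Its kernel $\p_0$ is a subalgebra of $\g$, and we write $\p=\p_0\oplus\p_1$ for the corresponding orthogonal splitting. Since $\mathcal C$ commutes with $g$, there is a $Q$-orthonormal basis $e_1,\dots,e_n$ of $\p$ diagonalising both, with
\[
g(e_i,e_i)=x_i,\qquad x_1\le\dots\le x_n,\qquad \mathcal Ce_i=c_ie_i .
\]
Put $\omega(X,Y,Z)=Q([X,Y],Z)$ and $\omega_{ijk}=\omega(e_i,e_j,e_k)$. By 7.38 in \cite{Be},
\begin{equation}\label{ricX}
\ric(X,X)=Q(\mathcal CX,X)+\sum_{j<k}\frac{g([e_j,e_k]_{\p},X)^2-\omega(X,e_j,e_k)^2(x_k-x_j)^2}{2x_jx_k}.
\end{equation}
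The diagonal entries of $r$ and their sum are therefore
\begin{eqnarray}
r_{ii}&=&\frac{c_i}{x_i}+\sum_{j<k}\omega_{ijk}^2\,\frac{x_i^2-(x_k-x_j)^2}{2x_ix_jx_k},\label{rii}\\
S&=&\sum_i\frac{c_i}{x_i}+\sum_{i<j<k}\omega_{ijk}^2\,\frac{x_i(2x_j+2x_k-x_i)-(x_k-x_j)^2}{2x_ix_jx_k}.\label{S}
\end{eqnarray}
The last numerator is symmetric in $i,j,k$. Our first observation is that a suitably weighted trace of $r$ involves no cancellation.

\begin{lemma}\label{weights}
We have
\[
\sum_i2^ir_{ii}\ \ge\ \sum_i\frac{c_i}{x_i}+\sum_{i<j<k}\omega_{ijk}^2\left(\frac2{x_j}+\frac{(x_k-x_j)^2}{x_ix_jx_k}\right)\ \ge\ |S| .
\]
In particular, if $|r|\le1$, then $c_i\le C(n)x_i$, and $\omega_{ijk}^2\le C(n)x_j$ for $i<j<k$.
\end{lemma}

\noindent{\bf Proof.} For $i<j<k$ write $x\le y\le z$ for the three eigenvalues and $a,b,c$ for $2^i,2^j,2^k$. By (\ref{rii}), the coefficient of $\omega_{ijk}^2/(2xyz)$ on the left is
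\[
(z-y)\big[(c-b)(z+y)-a(z-y)\big]+x\big[ax+b(2z-x)+c(2y-x)\big].
\]
Since $c\ge2b\ge4a$ and $b\ge4$, this is at least $2(z-y)^2+4xz$. The first inequality follows, and the second is clear from (\ref{S}). \qed

\medskip
The next lemma says that in order to create large positive scalar curvature one has to shrink at least two directions.

\begin{lemma}\label{two}
Let $g'$ be an invariant metric whose Ricci endomorphism has norm at most $1$, and suppose that $g'\le Bg$ on some hyperplane of $\p$. Then $S\le CB$. If $X$ is a $g$-unit vector in the centre of $\p_0$, then also
\[
S-\ric(X,X)\le CB .
\]
The constant $C$ depends only on $G$, $K$ and $Q$.
\end{lemma}

\noindent{\bf Proof.} Suppose that $c_i>0$. The joint eigenspace of $g$ and $\mathcal C$ containing $e_i$ is a nontrivial orthogonal $\kf$-module, so it has dimension at least two and meets the hyperplane. On the $c_i$-eigenspace of $\mathcal C$ we have $c_iQ\le Cg'$, by Lemma \ref{weights} applied to $g'$. Hence
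\begin{equation}\label{casimir}
c_i\le CBx_i .
\end{equation}

Next let $i<j<k$. The span of $e_i,e_j,e_k$ has a $Q$-orthonormal basis $X_1,X_2,X_3$ with $X_1,X_2$ in the hyperplane, so that $g'(X_l,X_l)\le Bx_k$ for $l=1,2$. Expand $\omega(X_1,X_2,X_3)$ in an eigenbasis $f_a$ of $g'$, with eigenvalues $y_1\le\dots\le y_n$. For $a<b<c$ we have $|\omega(f_a,f_b,f_c)|\le C\sqrt{y_b}$. Each term of the corresponding $3\times3$ determinant contains a component of $X_1$ or $X_2$ along $f_b$ or $f_c$, and such a component is at most $\sqrt{Bx_k/y_b}$ in modulus. It follows that $\omega_{ijk}^2\le CBx_k$.

The term of (\ref{S}) belonging to $i<j<k$ is positive only if $x_k<4x_j$, and it is then at most $2\omega_{ijk}^2/x_j\le CB$. Together with (\ref{casimir}), this proves the first assertion.

If $X$ is central in $\p_0$, then $\omega(X,e_j,e_k)=0$ unless $e_j,e_k\in\p_1$. So (\ref{ricX}) and the Cauchy-Schwarz inequality give
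\[
-\ric(X,X)\le\sum_{e_i\in\p_0}\ \sum_{\substack{j<k\\ e_j,e_k\in\p_1}}\omega_{ijk}^2\,\frac{(x_k-x_j)^2}{2x_ix_jx_k}.
\]
Adding a term of this sum to the corresponding term of (\ref{S}) leaves at most $\omega_{ijk}^2(x_j^{-1}+x_k^{-1})$. This is at most $CB$ by (\ref{casimir}), since $\mathcal C$ is positive definite on $\p_1$. The other terms of (\ref{S}) have been bounded already. \qed

\medskip
The last lemma is a version of the analysis of toral collapse in \cite{BWZ}, and the use of the \L ojasiewicz inequality is taken from there.

\begin{lemma}\label{short}
For a sequence of invariant metrics on $G/K$ with $|r|$ bounded and $x_1\to0$, we have $\limsup r_{11}\le0$.
\end{lemma}

\noindent{\bf Proof.} By Lemma \ref{weights} we have $c_1\le Cx_1$. As $\mathcal C$ has finitely many eigenvalues, eventually $c_1=0$. By (\ref{rii}) it now suffices to show that
\[
\omega_{1jk}^2\,\frac{x_1}{x_jx_k}\to0\qquad(1<j<k).
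\]
This quantity is at most $Cx_1/x_k$, so after passing to a subsequence we may assume that $x_k\le Cx_1$.

Regard $\omega$ as a cubic polynomial on $\p\oplus\p\oplus\p$. The components of its gradient at $(e_1,e_j,e_k)$ are numbers $\omega_{pql}$ with $p,q\in\{1,j,k\}$, and these are $O(\sqrt{x_1})$ by Lemma \ref{weights}. On a compact set, and where $|\omega|$ is small, the gradient inequality \cite{Lo} gives $|\omega|^{\vartheta}\le C|\nabla\omega|$ for some $\vartheta<1$. Hence $\omega_{1jk}^2=o(x_1)$, as required. \qed

\section{\bf The Compactness Theorem}

We now fix a simply connected manifold $M$ and a cohomogeneity one action of $G$ on it. There are no exceptional orbits, so each endpoint of $I$ corresponds to a singular orbit $G/H$ with $H/K=S^k$ and $k\ge1$. If $k=1$, then $\h\cap\p$ is a line in $\p_0$. We assume that
\begin{equation}\label{star}
\text{\em at each singular orbit of codimension two, $\h\cap\p$ is central in $\p_0$.}
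\end{equation}
This does not depend on the choice of normal geodesic, since $H$ is determined up to conjugation by the normaliser of $K$. It is vacuous if the singular orbits have codimension at least three, and it holds whenever $\p_0$ is abelian.

\begin{thm}\label{compact}
Let $M$ be a simply connected manifold with a cohomogeneity one action of a compact connected Lie group $G$ satisfying $(\ref{star})$.
\begin{enumerate}
\item[$($i$)$] There is a constant $C$, depending only on the action, such that every $G$-invariant shrinking soliton on $M$ has entropy $\mu\ge-C$.
\item[$($ii$)$] Every sequence of such solitons has a subsequence with the following property. After a translation of $t$, the orbit spaces converge to an interval $I_\infty$ of positive length, and $g_t$ and $u$ converge smoothly on compact subsets of ${\rm int}(I_\infty)$ to an invariant solution of $(\ref{RS})$ on ${\rm int}(I_\infty)\times G/K$.
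\end{enumerate}
\end{thm}

We begin with two differential inequalities. Let $x_i(t)$ be the ordered eigenvalues of $g_t$ with respect to $Q$, and put
\[
F=\sum_i2^i\log x_i,\qquad \Phi=-\log x_1 .
\]
Weighted volumes of this sort play a related role in \cite{BL}.

\begin{lemma}\label{convex}
The functions $F$ and $\Phi$ are locally semiconvex on ${\rm int}(I)$, and in the sense of distributions
\[
(w\dot F)^{\cdot}\ge w\,\big(2|S|-2^{n+1}\big),\qquad (w\dot\Phi)^{\cdot}\ge w\,(1-2r_{11}).
\]
\end{lemma}

\noindent{\bf Proof.} For a fixed subspace $U\subset\p$ let $f_U=\log\det(g_t|_U)$, the determinant being taken with respect to $Q$. Then $\dot f_U=2\tr_UL$, and $\ddot f_U-2\tr_U\dot L$ is four times the squared norm of the block of $L$ from $U$ to its $g_t$-orthogonal complement. So (\ref{XY}) gives
\begin{equation}\label{subspace}
(w\dot f_U)^{\cdot}\ge w\,(2\tr_Ur-\dim U).
\end{equation}
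The sum of the $l$ largest of the $\log x_i$ is the maximum of $f_U$ over all $U$ of dimension $l$, and $F$ is a positive combination of these sums. The first inequality therefore follows from (\ref{subspace}) and Lemma \ref{weights}. Similarly, $\Phi$ is the maximum of $\log|\alpha|^2_{g_t}$ over $Q$-unit covectors $\alpha$, and the same computation for the dual metric gives the second. \qed

\medskip
At a finite end of $I$, with $t$ measured from that end, let $m=\lim_{t\to0}w/t=\lim_{t\to0}w\theta$. This number is positive if $k=1$ and zero otherwise. Exactly $k$ of the $x_i$ are comparable to $t^2$, and the others have positive limits. So $t\dot F\ge3$ along some sequence $t\to0$. At an infinite end, $w\dot F\to0$ by (\ref{NN}) and Theorem \ref{curv}. Integrating the first inequality of Lemma \ref{convex}, we obtain
\begin{equation}\label{flux}
\sum_{\rm finite\ ends}m+\int_Iw|S|\le C(n)\int_Iw .
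\end{equation}

It follows that the length $T$ of $I$ is bounded below in terms of $n$. Indeed, suppose that $T\le1$, so that $u$ is bounded by (\ref{basic}). The trace of (\ref{XY}) is
\begin{equation}\label{trace}
(w\theta)^{\cdot}=w\,\big(S-\tfrac n2\big),
\end{equation}
so (\ref{flux}) gives $|w\theta|\le CT\max w$. The volume $V=e^uw$ of the orbits vanishes at the ends and satisfies $\dot V=e^uw\theta$. Hence $\max V\le CT^2\max V$, which is the desired bound.

\medskip
\noindent{\bf Proof of Theorem \ref{compact}.} Consider any sequence of invariant solitons. The letters $C$ and $c$ will denote positive constants that do not depend on the member of the sequence. By (\ref{basic}) and the bound on $T$, we can choose $t_0$ with $d(t_0)\ge c$ and $u(t_0)\le C$. After passing to a subsequence, the intervals $I-t_0$ converge to an interval $I_\infty$ containing $0$ in its interior. By (\ref{general}) and the Gauss equation, $L$, $r$, $u$ and $\xi$ are uniformly bounded on compact subsets of ${\rm int}(I_\infty)$.

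We multiply $w$ and $V$ by a constant so that $w(t_0)=1$. Then (\ref{NN}) gives
\begin{equation}\label{gauss}
w(t)\le\exp\big(C|t-t_0|-\tfrac14(t-t_0)^2\big),
\end{equation}
and (\ref{flux}) shows that $m\le C$ at each finite end.

Our aim is to prove that $x_1(t_0)$ is bounded away from zero. Suppose instead that $x_1(t_0)\to0$ along a subsequence.

\medskip
\noindent{\bf \em The flux comes from a singular orbit}

\medskip
As $L$ is bounded, $x_1\to0$ uniformly on each compact subinterval of ${\rm int}(I_\infty)$. By Lemmas \ref{short} and \ref{convex}, we eventually have $(w\dot\Phi)^{\cdot}\ge\frac12w$ there. So $w\dot\Phi$ is increasing on that subinterval, and across a fixed small neighbourhood of $t_0$ it increases by at least $2c_0$, for some $c_0>0$. We may therefore pass to a subsequence, and reverse $t$ if necessary, so that eventually $w\dot\Phi\le-c_0$ on each compact subinterval to the left of this neighbourhood.

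Now $|\dot\Phi|\le2|L|$. So (\ref{general}) and (\ref{gauss}) show that $I_\infty$ must be bounded on the left. From now on we measure $t$ from the left endpoint of $I$, and we fix a small $t_1>0$. For every $\delta>0$ we eventually have
\begin{equation}\label{large}
w|\dot\Phi|\ge c_0\quad\text{almost everywhere on }[\delta,t_1].
\end{equation}
On $(0,t_1]$ the quantities $u$, $\dot u$ and $t|L|$ are bounded. Also $c\le w(t_1)\le C$, and $|r|\le C$ at $t_1$.

\medskip
\noindent{\bf \em The singular orbit has codimension two}

\medskip
Let $0<t<t_1$. Multiplying (\ref{NN}) by $s$ and integrating by parts, we get
\begin{equation}\label{energy}
\int_t^{t_1}s\,|L|^2\,ds\le-\log w(t)+C .
\end{equation}
Put $D=\int_t^{t_1}|L|\,ds$ and $\Lambda=\log(t_1/t)$. The Cauchy-Schwarz inequality and (\ref{energy}) give $D^2/\Lambda\le-\log w(t)+C$. Since $\sqrt2D\le\frac12\Lambda+D^2/\Lambda$, we find that
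\begin{equation}\label{wB}
w(t)\,e^{\sqrt2D}\le Ct^{-1/2}.
\end{equation}

Write the eigenvalues of $g_{t_1}$ with respect to $g_t$ as $e^{2\lambda_i}$. Then $(\sum\lambda_i^2)^{1/2}$ is the distance between these metrics in the symmetric space of inner products on $\p$, and so is at most $D$. Hence at most one $\lambda_i$ exceeds $D/\sqrt2$. In other words, $g_{t_1}\le e^{\sqrt2D}g_t$ on a hyperplane. We may thus apply Lemma \ref{two}, with $g'$ a fixed multiple of $g_{t_1}$. By (\ref{wB}) and (\ref{trace}) we obtain
\[
(w\theta)^{\cdot}\le wS\le Ct^{-1/2}.
\]

Let $z=\int_0^te^u$, which is comparable to $t$. Then $dV/dz=w\theta$, so $V-Cz^{3/2}$ is a concave function of $z$ vanishing at $z=0$. Consequently
\[
V/z-Cz^{1/2}\quad\text{is nonincreasing, and tends to $m$ as }t\to0 .
\]
On the other hand, (\ref{large}) and $t|L|\le C$ show that $V/z\ge c$ on $[\delta,t_1]$, with $c$ independent of $\delta$. Choose $\delta$ so small that $Cz(\delta)^{1/2}\le c/2$. We then conclude that eventually
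\begin{equation}\label{linear}
m\ge c,\qquad ct\le w\le Ct\quad\text{on }(0,t_1].
\end{equation}
In particular $m>0$, so the singular orbit has codimension two.

\medskip
\noindent{\bf \em Codimension two is impossible}

\medskip
Let $X$ span $\h\cap\p$ and put $\ell=|X|_{g_t}$. We normalise $X$ so that $\ell/t\to1$ as $t\to0$. By smoothness at the singular orbit, the $Q$-length of $X$ then depends only on the action.

Apply (\ref{subspace}) to the line through $X$ and subtract (\ref{trace}). By (\ref{star}), the second part of Lemma \ref{two} is available, and together with (\ref{wB}) it gives
\[
\Big(w\,\big(\log(\ell/V)\big)^{\cdot}\Big)^{\cdot}\ge w\,\Big(\frac{\ric_{g_t}(X,X)}{\ell^2}-S\Big)\ge-Ct^{-1/2}.
\]
For each soliton, $\ell/V$ is smooth and positive up to $t=0$, where its value is $e^{-u(0)}/m\ge c$. Integrating once and using (\ref{linear}), we get $(\log(\ell/V))^{\cdot}\ge-Ct^{-1/2}$. A second integration gives $\ell\ge cV$. Therefore
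\begin{equation}\label{circle}
\ell\ge ct\quad\text{on }(0,t_1].
\end{equation}

Let $\Pi$ be the $g_t$-orthogonal projection onto $X$, so that $\tr(L\Pi)=\dot\ell/\ell$. By (\ref{energy}) and (\ref{circle}),
\begin{eqnarray*}
\int_t^{t_1}|sL-\Pi|^2\,\frac{ds}s&=&\int_t^{t_1}s|L|^2\,ds-2\log\frac{\ell(t_1)}{\ell(t)}+\log\frac{t_1}t\\
&\le&-\log\frac{w(t)}t+2\log\frac{\ell(t)}t+C .
\end{eqnarray*}
Letting $t\to0$, we see from (\ref{linear}) that the integral over $(0,t_1]$ is at most $C$. So for every $\delta$, and each member of the sequence, there is a point $s\in[\delta,t_1]$ at which $\Phi$ is differentiable and
\[
|sL-\Pi|^2\le\frac C{\log(t_1/\delta)} .
\]

At this point $\dot\Phi=-2g_s(Le,e)$, where $e=e_1/\sqrt{x_1}$. By (\ref{circle}) we also have $g_s(\Pi e,e)=x_1Q(e_1,X)^2/\ell^2\le Cx_1/\delta^2$. Since $w\le Cs$, it follows that
\[
w|\dot\Phi|\le C\Big(\big(\log(t_1/\delta)\big)^{-1/2}+\delta^{-2}\max_{[\delta,t_1]}x_1\Big).
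\]
The same holds on a set of such points of positive measure. If we first choose $\delta$ small and then go far enough along the sequence, the right-hand side is less than $c_0$. This contradicts (\ref{large}).

\medskip
\noindent{\bf \em Conclusion}

\medskip
We have shown that $g_{t_0}\ge cQ$. As $L$ and $u$ are bounded near $t_0$, the integral $\int_Me^{-u}$ is bounded below along the sequence. The sequence was arbitrary, so (i) follows.

The upper bound in (\ref{basic}) shows in the same way that $\vol(P_{t_0})\le C$. Hence $cQ\le g_{t_0}\le CQ$, and the bound on $L$ confines $g_t$ to a compact set of metrics on each compact subinterval of ${\rm int}(I_\infty)$. Equations (\ref{NN}) and (\ref{XY}) now bound all derivatives of $g_t$ and $u$, and (ii) follows from the Arzel\`a-Ascoli theorem. \qed

\medskip
For constant $u$ we obtain the following statement.

\begin{cor}
Let $M$ be a compact simply connected cohomogeneity one $G$-manifold satisfying $(\ref{star})$. Then the $G$-invariant Einstein metrics on $M$ with unit volume and positive scalar curvature have Einstein constants bounded away from zero. \qed
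\end{cor}

\begin{rmk}
The sequences of \cite{Bo} show that the convergence in Theorem \ref{compact}(ii) need not extend over the singular orbits, and that the term $d^{-2}$ in (\ref{general}) cannot be omitted.
\end{rmk}

\begin{rmk}
The idea that collapse along a fixed torus is incompatible with positive Ricci curvature goes back to Petrunin, Rong and Tuschmann \cite{PRT}, who assume a global curvature bound. No such bound holds here. Estimate (\ref{wB}) and the argument following it are needed in order to control the curvature that may concentrate at the singular orbits.
\end{rmk}

\end{document}
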